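\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Kind}{K_3^{\mathrm{ind}}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
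\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{From Modular Tensor Categories to Three Dimensional Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A program of Cho, Gang, and Kim, put in mathematical form by Cui, Qiu, and Wang, builds candidate modular data out of the Chern-Simons invariants, adjoint Reidemeister torsions, and loop operators of flat connections on a closed three manifold. Every modular tensor category is conjectured to arise in this way, for a suitable manifold and Lie group. We prove this conjecture for modular data, with the definitions of Cui, Qiu, and Wang. The group $\SL(2,\bbC)$ always suffices: the $S$- and $T$-matrices of any modular tensor category come from an admissible label set on each of infinitely many hyperbolic integral homology spheres. The reason is that the Galois symmetry of the $T$-matrix makes it a torsion class in the indecomposable $K_3$ of the fusion algebra. We also show that no selection of characters is needed if the torsions are taken up to one common factor. For every modular tensor category there is a closed three manifold whose full set of adjoint-acyclic non-Abelian characters, modulo central bosons, reproduces its simple objects, twists, quantum dimensions, and $S$-matrix.
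\end{abstract}

\tableofcontents

\section{Introduction}

A modular tensor category (MTC) gives invariants of three manifolds. Guided by M-theory, Cho, Gang, and Kim \cite{CGK} proposed a construction in the opposite direction. Flat connections on a three manifold play the role of simple objects, their Chern-Simons (CS) invariants give the twists, their adjoint Reidemeister torsions give the quantum dimensions, and traces of holonomies give the $S$-matrix. Cui, Qiu, and Wang \cite{CQW} supplied mathematical definitions, and stated the conjecture, attributed there to \cite{CGK}, that every MTC is obtained from some three manifold and some semi-simple Lie group. They also asked whether hyperbolic manifolds give any MTC, and how to obtain MTCs that are not self-dual. The output of the program is modular data, and we read the conjecture as a statement about modular data. Our main result, Theorem \ref{thm:main}, proves it and answers both questions: \emph{the modular data of every MTC comes from an admissible label set of $\SL(2,\bbC)$-characters on a hyperbolic integral homology sphere.} The category need not be unitary or self-dual.

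Earlier work starts from families of manifolds on which the invariants can be computed. Seifert fibered spaces were used in \cite{CGK} to obtain the unitary theories of rank at most four. In \cite{CQW}, all Seifert fibered spaces over the sphere with three singular fibers were matched with graded products of Temperley-Lieb-Jones categories, and some torus bundles with subcategories of metaplectic categories. The remaining torus bundles with SOL geometry were treated in \cite{CGQZ}. Bonetti, Sch\"afer-Nameki, and Wu \cite{BSW} reached all modular data of rank at most five with a different dictionary, based on Seifert data and $\SL(N,\bbC)$. These categories are built from quantum groups and pointed categories. We know of no earlier result that applies to an arbitrary MTC.

We start from the category. Let $A$ be its fusion algebra over $\bbQ$. The simple objects correspond to the homomorphisms $A\to\bbC$, so a single representation $\pi_1(X)\to\SL(2,A)$ gives one flat connection for each simple object. The Galois group acts on the normalized $T$-matrix through squares \cite{DLN}, and it acts in the same way on the torsion of the indecomposable $K_3$. Hence the whole $T$-matrix is the list of CS invariants of one class in $H_3(\SL(2,A))$. We represent this class by a manifold, and then use surgery to make the connections acyclic with exactly the required torsions.

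Several ingredients have precedents. A relation between conformal weights and torsion in $K_3$ is familiar from dilogarithm identities \cite{Nahm}. Homology classes of perfect groups were represented by homology spheres in \cite{HV}. Prescribing a torsion by surgery on null-homotopic curves goes back to Levine \cite{JLevine} and Wall \cite{Wall}. Kapovich and Millson \cite{KM} proved a universality theorem for the singularities of representation varieties of three manifold groups.

The definitions in \cite{CQW} allow a label set to omit some of the adjoint-acyclic characters, and Theorem \ref{thm:main} uses this freedom. Our second result, Theorem \ref{thm:maximal}, does without it. For every MTC $\C$ we construct a closed manifold on which the set of \emph{all} adjoint-acyclic non-Abelian characters has the twists, quantum dimensions, and $S$-matrix of $\C\boxtimes\Rep(\bbZ_2^s)$ for some $s$. Condensing the bosons gives $\C$. In this theorem we control the ratios of the torsions but not their common scale, so we do not claim that the label set is admissible. We also make no claim about the stricter setting of \cite{CGK}, where all irreducible flat connections are labels and are finite in number. Proposition \ref{prop:strict} shows that integral homology spheres give only self-dual categories when every non-Abelian character is a label.

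Sec.~\ref{sec:program} recalls the program and constructs the homology class attached to an MTC. Sec.~\ref{sec:hyperbolic} contains the surgery argument and the main theorem. Maximal label sets are the subject of Sec.~\ref{sec:maximal}. In Sec.~\ref{sec:limits} we prove the restriction just mentioned and list some questions.

\section{The program and its arithmetic}\label{sec:program}

\subsection{Chern-Simons invariant and adjoint torsion}

Three manifolds are compact, connected, and oriented. The homology of a group is always that of the underlying discrete group. Let $X$ be closed and let $\rho\colon\pi_1(X)\to\SL(2,\bbC)$ be a representation. Then $\CS(\rho)$ is the value on $\rho_*[X]$ of a homomorphism
\[
\CS\colon H_3(\SL(2,\bbC);\bbZ)\longrightarrow\bbC/\bbZ,
\]
which is, up to sign, the class $\hat c_2$ of Cheeger and Simons \cite{ChS}.

The representation $\rho$ is \emph{adjoint-acyclic} if $H_*(X;\mathfrak{sl}(2,\bbC))=0$ for the adjoint action. The coefficients are self-dual, so the cohomology then vanishes as well. In this case $\Tor(\rho)$ denotes the absolute value of the Reidemeister torsion. We use the convention of \cite{CQW}, in which a based complex $C_2\to C_1$ with matrix $\lambda$ has torsion $|\det\lambda|$. We will use the multiplicativity of torsion in short exact sequences of based complexes \cite{Milnor}.

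\subsection{Modular data from three manifolds}

The following definitions are those of \cite[Sec.~2.5]{CQW}. A character is \emph{non-Abelian} if it belongs to some representation with non-Abelian image. It is \emph{adjoint-acyclic} if all such representations are adjoint-acyclic and have the same torsion. All our labels will be irreducible, and we identify them with representations up to conjugacy.

\begin{definition}
A \emph{candidate label set} on $X$ is a finite set $\{\rho_\alpha\}$ of adjoint-acyclic non-Abelian characters, with a distinguished element $\rho_0$, such that every $\CS(\rho_\alpha)-\CS(\rho_0)$ is rational. When $H^1(X;\bbZ_2)=0$, it is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\sum_\alpha\frac1{2\Tor(\rho_\alpha)}=1,\qquad
\left|\sum_\alpha\frac{e^{-2\pi i\CS(\rho_\alpha)}}{2\Tor(\rho_\alpha)}\right|=\frac1{\sqrt{2\Tor(\rho_0)}}.
\end{equation}
\end{definition}

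The twists, quantum dimensions, and total dimension are read off by
\begin{equation}\label{eq:dictionary}
\theta_\alpha=e^{-2\pi i(\CS(\rho_\alpha)-\CS(\rho_0))},\qquad
d_\alpha^2=\frac{\Tor(\rho_0)}{\Tor(\rho_\alpha)},\qquad D^2=2\Tor(\rho_0).
\end{equation}
For the $S$-matrix one assigns loop operators to each label. A primitive loop operator is a conjugacy class in $\pi_1(X)$ together with a symmetric power of the defining representation. We need only the simplest case, with one loop $\ell_\alpha$ for each label, the defining representation, and no auxiliary sign. The un-normalized $S$-matrix is then
\begin{equation}\label{eq:S}
\tilde S_{\alpha\beta}=W_\beta(\alpha)W_0(\beta),\qquad W_\beta(\alpha)=\Tr\rho_\beta(\ell_\alpha).
\end{equation}

\subsection{The fusion algebra and its Galois symmetry}\label{subsec:fusion}

Let $\C$ be an MTC over $\bbC$, with simple objects $\alpha\in I$, unit $0$, and modular data $\tilde S$ and $\theta$. We use the following standard facts \cite[Ch.~8]{EGNO}. The numbers $d_\alpha=\tilde S_{0\alpha}$ are real and nonzero. With $D^2=\sum d_\alpha^2$ and $D>0$, we have
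\begin{equation}\label{eq:gauss}
(\tilde S^2)_{\alpha\beta}=D^2\delta_{\alpha\beta^*},\qquad \Bigl|\sum_\alpha\theta_\alpha d_\alpha^2\Bigr|=D.
\end{equation}
The algebra $A=K_0(\C)\otimes\bbQ$ has exactly $|I|$ homomorphisms to $\bbC$, namely
\[
\sigma_\beta(\alpha)=\tilde S_{\alpha\beta}/\tilde S_{0\beta},\qquad\beta\in I.
\]
Thus $A$ is \emph{\'etale}, that is, a finite product of number fields. By Equation \eqref{eq:gauss}, the element $\tau_\C=\frac12\sum_\alpha\alpha\alpha^*$ of $A$ satisfies
\begin{equation}\label{eq:handle}
2\,\sigma_\beta(\tau_\C)=D^2/d_\beta^2.
\end{equation}
In particular $\tau_\C$ is invertible.

Each $\gamma\in\Gal(\Qbar/\bbQ)$ permutes $I$ by the rule $\gamma\sigma_\beta=\sigma_{\hat\gamma(\beta)}$. The projective representation of $\SL(2,\bbZ)$ defined by $\C$ lifts to a linear one, whose $T$-matrix has entries $t_\beta=t_0\theta_\beta$ for a root of unity $t_0$. The Galois symmetry theorem of Dong, Lin, and Ng \cite[Theorem II(iii)]{DLN} states that the roots of unity $t_\beta$ satisfy
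\begin{equation}\label{eq:galois}
t_{\hat\gamma(\beta)}=\gamma^2(t_\beta).
\end{equation}

\subsection{The $T$-matrix as a homology class}

For an infinite field $K$ there is a natural map $H_3(\SL(2,K);\bbZ)\to\Kind(K)$ to the indecomposable part of $K_3(K)$. We need three results.
\begin{itemize}
\item The map is surjective \cite[Lemma 5.1]{HT}.
\item It is an isomorphism for $K=\bbC$ \cite{Sah}.
\item For a number field $K\subset\Qbar$, the group $\Kind(K)$ maps isomorphically to the $\Gal(\Qbar/K)$-invariants in $\Kind(\Qbar)$ \cite{MLevine,MS}.
\end{itemize}
From now on, $\sigma$ ranges over the algebra homomorphisms from $A$ to $\bbC$.

\begin{proposition}\label{prop:class}
Let $A$ be an \'etale $\bbQ$-algebra. Let $t_\sigma$ be roots of unity with $t_{\gamma\sigma}=\gamma^2(t_\sigma)$ for all $\sigma$ and all $\gamma\in\Gal(\Qbar/\bbQ)$. Then there is a class $z\in H_3(\SL(2,A);\bbZ)$ with $e^{-2\pi i\CS(\sigma_*z)}=t_\sigma$ for every $\sigma$.
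\end{proposition}

\begin{proof}
Embed the group $\mu$ of roots of unity diagonally in $\SL(2,\Qbar)$. On the subgroup $\mu_n$, the second Chern class of this representation generates $H^4(\mu_n;\bbZ)$. Therefore
\[
H_3(\mu;\bbZ)\longrightarrow\mu,\qquad y\longmapsto e^{-2\pi i\CS(y)},
\]
is an isomorphism. The $a$-th power map of $\mu_n$ acts on $H_3(\mu_n;\bbZ)$ as multiplication by $a^2$. So the isomorphism carries $\gamma_*$ to $\gamma^2$.

Let $K$ be a factor of $A$, choose an embedding $\sigma$ of $K$, and let $y\in H_3(\mu;\bbZ)$ correspond to $t_\sigma$. By hypothesis $y$ is fixed by $\Gal(\Qbar/\sigma K)$. Its image in $\Kind(\Qbar)$ thus comes from $\Kind(K)$, and hence from some $z_K\in H_3(\SL(2,K);\bbZ)$. By naturality, $(\gamma\sigma)_*z_K$ and $\gamma_*y$ have the same image in $\Kind(\bbC)$, so they are equal in $H_3(\SL(2,\bbC);\bbZ)$. This gives the formula at all embeddings of $K$. Let $z$ be the sum of the classes $z_K$.
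\end{proof}

By Equation \eqref{eq:galois}, the proposition applies to every MTC $\C$. We fix such a class and denote it by $z_\C$.

\section{Modular tensor categories from hyperbolic homology spheres}\label{sec:hyperbolic}

\subsection{Characters of some arithmetic groups}

Let $A$ be an \'etale $\bbQ$-algebra with ring of integers $\mathcal O$, and set $R=\mathcal O[1/n]$. We always choose $n$ so that:
\begin{itemize}
\item $n$ is divisible by $30$ and by the discriminant of $\mathcal O$;
\item each factor of $R$ is a principal ideal domain;
\item $R$ is spanned over $\bbZ[1/n]$ by squares of units.
\end{itemize}
These conditions hold for all sufficiently divisible $n$, because class groups are finite and $A$ is spanned over $\bbQ$ by squares of units. For $x\in R$ and $a\in R^\times$, put
\[
u^+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
u^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
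w(a)=\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix},
\]
and $h(a)=\diag(a,a^{-1})$. Then $w(a)=u^+(a)u^-(-a^{-1})u^+(a)$ and $h(a)=w(a)w(1)^{-1}$.

Let $\Gamma=\Gamma_R$ be the group generated by all $u^\pm(x)$. A given finite subset of $\SL(2,A)$ lies in $\Gamma_R$ when $n$ is sufficiently divisible. Let $V=V_R=\mathfrak{sl}(2,R)$, with the invariant form $\langle v,v'\rangle=\Tr(vv')$. This form is unimodular and has an orthogonal basis.

Each $\sigma$ gives a representation of $\Gamma$ whose image contains $\SL(2,\bbZ)$, and so is Zariski dense. The characters of these representations are distinct, since
\begin{equation}\label{eq:trace}
\Tr\bigl(u^+(x-2)u^-(1)\bigr)=x\qquad(x\in R).
\end{equation}
The last two parts of the next lemma are instances of the well-known rigidity of $S$-arithmetic groups (compare \cite{Serre}). We prove them directly.

\begin{lemma}\label{lem:group}
\leavevmode
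\begin{enumerate}
\item $\Gamma$ is finitely generated and perfect.
\item The map $\bbZ[\Gamma]\to\bbZ\times\End_R(V)$, given by the augmentation and the adjoint action, is onto.
\item Every nontrivial homomorphism $\Gamma\to\PSL(2,\bbC)$ is conjugate to the one induced by some $\sigma$.
\item $H_0(\Gamma;V)=H_1(\Gamma;V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group is generated by $h(n)$ and the $u^\pm(x)$ with $x$ in a basis of $\mathcal O$. It is perfect because $[h(2)^{\pm1},u^\pm(x)]=u^\pm(3x)$.

(2) The element $u^\pm(x)-u^\pm(-x)$ of the augmentation ideal acts as $2x\ad e^\pm$, where $e^\pm$ are the standard nilpotent matrices. The products $(\ad e^-)^p(\ad e^+)^2(\ad e^-)^q$ with $0\le p,q\le2$ are the nine matrix units, up to signs and powers of $2$. So the augmentation ideal maps onto $0\times\End_R(V)$. This also gives $H_0(\Gamma;V)=0$.

For (3) and (4) we use the following observation. Let $B$ be a commutative $\bbZ[1/n]$-algebra, and let $\phi$ be a homomorphism from $\Gamma$ to $\SL(2,B)$ or to $\SL(2,B)/\{\pm1\}$. Suppose that
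\begin{equation}\label{eq:normal}
\phi(u^\pm(x))=u^\pm(f^\pm(x)),\qquad 1+f^+(a)f^-(-a^{-1})=0\quad(a\in R^\times),
\end{equation}
for additive maps $f^\pm\colon R\to B$. Conjugate by a diagonal matrix so that $f^+(1)=1$. Then $\phi(w(a))=w(f^+(a))$, so $\phi(h(a))=h(f^+(a))$. Conjugating $u^+(x)$ by $h(a)$ gives $f^+(a^2x)=f^+(a)^2f^+(x)=f^+(a^2)f^+(x)$. Squares of units span $R$, so $f^+$ is a ring homomorphism. Conjugation by $w(1)$ shows that $f^-=f^+$. Thus $\phi$ is induced by a ring homomorphism $R\to B$. Note that, given the first condition in \eqref{eq:normal}, the expression in the second is the common value of the two diagonal entries of $\phi(w(a))$.

(3) The element $\phi(u^\pm(x))$ is conjugate to its fourth power, so it is unipotent or has order dividing $15$. Since $u^\pm(x)=u^\pm(x/15)^{15}$, it is always unipotent. The conjugate Abelian groups $\phi(u^\pm(R))$ are nontrivial, so each has one fixed point on the Riemann sphere. The two points differ, since the image is perfect. We move them to $\infty$ and $0$. They are exchanged by $\phi(w(a))$, whose diagonal entries therefore vanish. So \eqref{eq:normal} holds.

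(4) The $R$-module $H_1(\Gamma;V)$ is finitely generated. By universal coefficients and self-duality, it is enough to show that $H^1(\Gamma;\mathfrak{sl}(2,\bbF))=0$ for every finite residue field $\bbF$ of $R$. A cocycle is a lift $\phi\colon\Gamma\to\SL(2,\bbF[\eta])$ of the reduction map, where $\eta^2=0$. After adding a coboundary, $\phi(h(2))$ is diagonal.

Let $U=\phi(u^+(x))$, and write $\Tr U=2+s\eta$. Then $\Tr U^4=2+16s\eta$. As $U$ is conjugate to $U^4$, we get $s=0$. Hence $(U-1)^2=0$, and conjugation by $\phi(h(2))$ multiplies $U-1$ by $4$. Since $3$ and $15$ are invertible, $U-1$ is strictly upper triangular. The same argument applies to $u^-(x)$. Next, $\phi(-1)$ is an involution lifting $-1$, so it equals $-1$. Thus $\phi(w(a))^2=-1$ and $\Tr\phi(w(a))=0$, which gives \eqref{eq:normal}. Up to a coboundary, $\phi$ now comes from a ring homomorphism $R\to\bbF[\eta]$ lifting the reduction map. Since $R$ is unramified over $\bbZ$, the only such lift is the constant one.
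\end{proof}

\subsection{Homology and torsion under surgery}

The \emph{trace} of surgery on a framed link $L\subset Y$ is the cobordism $W$ obtained from $Y\times[0,1]$ by attaching $2$-handles along $L$. Its other end is the surgered manifold $Y'$. Turned upside down, $W$ is built on $Y'$ from $2$-handles. So $\pi_1(Y')\to\pi_1(W)$ is onto, and the homology of $(W,Y')$ with any coefficients lies in degree $2$. The coordinates of a class in $H_2(W,Y')$ are its intersection numbers with the cores of the original handles.

The next lemma is the realization construction of \cite{JLevine} and \cite[Ch.~5]{Wall}. A bar denotes the involution $g\mapsto g^{-1}$ of a group ring.

\begin{lemma}\label{lem:clasp}
Let $Y$ be a three manifold, possibly with boundary, and let $\pi=\pi_1(Y)$. Let $\lambda=\delta+Q+\overline Q^{\,t}$, where $\delta$ is a diagonal integer matrix and $Q$ is a matrix over $\bbZ[\pi]$, both of size $r$. There is a framed link of $r$ null-homotopic knots in $Y$, whose linking matrix is the augmentation of $\lambda$, with the following properties.
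\begin{enumerate}
\item For every $\pi$-module $U$ there is an exact sequence
\[
0\to\coker(\lambda\colon U^r\to U^r)\to H_1(Y';U)\to H_1(Y;U)\to0.
\]
\item If $H_*(Y;U)=0$ and $\lambda$ is invertible on $U^r$, then $H_*(Y';U)=0$. If moreover $U$ is a unimodular complex representation, the torsion of $Y'$ is that of $Y$ times $|\det(\lambda\colon U^r\to U^r)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with an unlink in a ball, with framings $\delta$. For each term $\pm g$ of $Q_{ij}$, push a finger of the $i$-th component along $g$ and clasp it with the $j$-th component, with the given sign. Then $W\simeq Y\vee\bigvee^rS^2$. The spheres are made of the cores of the handles and the evident null-homotopies, and their equivariant intersection matrix is $\lambda$.

Consider the map $H_2(W;U)=H_2(Y;U)\oplus U^r\to H_2(W,Y';U)=U^r$. It vanishes on the first summand, because the knots are null-homotopic, and it is $\lambda$ on the second. The sequence of the pair $(W,Y')$ gives the statements on homology. For the torsion, use the spheres as a basis of $H_*(W;U)$. Multiplicativity for $(W,Y)$ shows that $W$ and $Y$ have the same torsion. Multiplicativity for $(W,Y')$ contributes the factor $|\det\lambda|$.
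\end{proof}

A \emph{marking} of a closed manifold $M$ is a surjection $\rho\colon\pi_1(M)\to\Gamma$. If the components of a framed link lie in $\ker\rho$, then $\rho$ extends over the trace. The surgered manifold $M'$ is therefore marked, and it represents the same class in $H_3(\Gamma;\bbZ)$.

\begin{lemma}\label{lem:kill}
Let $M$ be marked, with $H_1(M;\bbZ)\cong\bbZ^r$ and $H_1(M;V)\cong R^{3r}$. Then surgery on some link in $\ker\rho$ gives an integral homology sphere $M'$ with $H_*(M';V)=0$.
\end{lemma}

\begin{proof}
Let $P=\ker\rho$ and $\Lambda=\bbZ\times\End_R(V)$. As a left $\Gamma$-module, $\Lambda\cong\bbZ\oplus V^3$, so $H_1(\Gamma;\Lambda)=0$ by Lemma \ref{lem:group}. The five-term exact sequence shows that
\[
P^{\mathrm{ab}}\otimes_{\bbZ[\Gamma]}\Lambda\longrightarrow H_1(M;\Lambda)=H_1(M;\bbZ)\oplus\Hom_R(V,H_1(M;V))
\]
is onto. By Lemma \ref{lem:group}(2), every element on the left has the form $p\otimes1$ with $p\in P$. Its image is the pair $([p],\,v\mapsto[p\otimes v])$. We can therefore find an $r$-component link $L$ in $P$ such that $H_1(L;U)\to H_1(M;U)$ is an isomorphism for both $U=\bbZ$ and $U=V$. Give $L$ any framing.

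For either choice of $U$ we have $H_1(W;U)=0$. The map
\[
H^1(M;U)\cong H_2(M;U)\to H_2(W;U)\to H_2(W,M';U)
\]
is evaluation on $H_1(L;U)$. It is onto by the universal coefficient theorem, since $U$ is self-dual. Hence $H_1(M';U)=0$. Also $H_0(M';V)=0$. Duality and universal coefficients give $H_2(M';V)=H_3(M';V)=0$.
\end{proof}

\subsection{Prescribing Chern-Simons invariants and torsions}

\begin{theorem}\label{thm:realization}
Let $A$ be an \'etale $\bbQ$-algebra, $z\in H_3(\SL(2,A);\bbZ)$, $\tau\in A^\times$, and $b\ge0$. For all sufficiently divisible $n$, there are infinitely many closed hyperbolic three manifolds $M$ with a marking $\rho\colon\pi_1(M)\to\Gamma_R$ such that $\rho_*[M]$ maps to $z$ and
\[
H_1(M;\bbZ)\cong\bbZ^b,\qquad H_*(M;V_R)=0,\qquad \Tor(\sigma\rho)=|\sigma(\tau)|\ \text{ for all }\sigma.
\]
\end{theorem}

\begin{proof}
Oriented bordism agrees with homology in degree three, so $z$ is represented by a closed manifold $M$ with a representation $\rho$. Its image lies in some $\Gamma_{R_0}$. After connected sum with copies of $S^1\times S^2$, the image is all of $\Gamma_{R_0}$. We modify $M$ in five steps. Each step is a bordism over the classifying space of $\SL(2,A)$, and so preserves $z$.

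\emph{Step 1: a homology sphere.} Write $M$ as surgery on a link $L_0\subset S^3$ with linking matrix $B$. Since $\Gamma_{R_0}$ is perfect, the commutator subgroup of $\pi_1(S^3\setminus L_0)$ maps onto it. So each meridian of $L_0$ is homologous in $S^3\setminus L_0$ to a knot in the kernel. Change crossings between these knots to make their mutual linking numbers zero, and give them framing zero. Together with $L_0$ they have the unimodular linking matrix $\left(\begin{smallmatrix}B&1\\1&0\end{smallmatrix}\right)$. After surgery on them, $M$ is an integral homology sphere.

\emph{Step 2: choice of $R$.} Let $n$ be so divisible that $R\supset R_0$, that $\tau\in R^\times$, and that $H_1(M;V_R)=H_1(M;V_{R_0})\otimes_{R_0}R$ is free over each factor of $R$. Take connected sums with copies of $S^1\times S^2$ to enlarge the image to $\Gamma_R$. Since $H_0(M;V_R)=0$, each copy adds a summand $\bbZ$ to $H_1(M;\bbZ)$ and a summand $V_R$ to $H_1(M;V_R)$. The ring $R$ is fixed from now on.

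\emph{Step 3: acyclicity.} Let $d\in\bbZ$ and $s\in R$, and let $S=\diag(s,1,1)$ in an orthogonal basis of $V$. By Lemma \ref{lem:group}(2), some $y\in\bbZ[\pi_1(M)]$ maps to $(0,(S-d)/2)$. Since $S$ is self-adjoint, $\lambda=d+y+\bar y$ maps to $(d,S)$. Call the surgery of Lemma \ref{lem:clasp} for this $\lambda$ a \emph{$(d,s)$-move}.

A $(0,1)$-move adds a summand $\bbZ$ to $H_1(M;\bbZ)$ and does not change $H_1(M;V)$. Let $e$ be the idempotent of a factor of $R$. A $(1,1-e)$-move adds a summand $eR$ to $H_1(M;V)$ and does not change $H_1(M;\bbZ)$. In both cases the sequence of Lemma \ref{lem:clasp} splits, since its last term is projective. After finitely many moves we have $H_1(M;\bbZ)\cong\bbZ^r$ and $H_1(M;V)\cong R^{3r}$ for some $r$. By Lemma \ref{lem:kill}, we may now assume that $M$ is a homology sphere with $H_*(M;V)=0$.

\emph{Step 4: the torsion.} The based complex $C_*(M;V)$ is acyclic over $R$. Its torsion is therefore a unit $\tau_0\in R^\times$, and $\Tor(\sigma\rho)=|\sigma(\tau_0)|$. Perform a $(1,\tau/\tau_0)$-move, followed by $b$ moves of type $(0,1)$. By Lemma \ref{lem:clasp}, $M$ now has all the required properties except hyperbolicity.

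\emph{Step 5: hyperbolicity.} Myers \cite{Myers} proved that every knot in a closed oriented three manifold is concordant to one with hyperbolic complement. Choose an annulus in $M\times[0,1]$ from an unknot in a ball to such a knot $K$. Frame it by extending the zero framing of the unknot. Remove a tubular neighborhood, which is a solid torus times an interval, and reglue it with slope $1/q$. This gives a cobordism $W_q$ from $M$ to the result $M_q$ of $1/q$-surgery on $K$. The meridian and longitude are null-homotopic in $M\times[0,1]$. So $\rho$ extends over $W_q$ and marks $M_q$.

With any of our coefficient systems, $M\times[0,1]$ is acyclic with trivial torsion relative to either end. The same holds for the neighborhood and for its lateral boundary, which are products. By Mayer-Vietoris and multiplicativity it holds for the exterior of the annulus, and then for $W_q$. Hence $M_q$ has the same homology groups and torsions as $M$. By Thurston's Dehn surgery theorem \cite{Thurston}, $M_q$ is hyperbolic for large $q$, and the volumes tend to that of $M\setminus K$ while staying strictly below it. So infinitely many of the $M_q$ are distinct.
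\end{proof}

\subsection{Modular data from hyperbolic homology spheres}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\C$ be any MTC over $\bbC$. There are infinitely many hyperbolic integral homology spheres $X$ carrying an admissible label set $\{\rho_\alpha\}_{\alpha\in I}$ of irreducible $\SL(2,\bbC)$-characters, and loops $\ell_\alpha$, such that
\[
e^{-2\pi i\CS(\rho_\alpha)}=t_0\theta_\alpha,\qquad
2\Tor(\rho_\alpha)=\frac{D^2}{d_\alpha^2},\qquad
\Tr\rho_\beta(\ell_\alpha)=\frac{\tilde S_{\alpha\beta}}{\tilde S_{0\beta}}.
\]
The modular data given by Equations \eqref{eq:dictionary} and \eqref{eq:S} is that of $\C$. If $\C$ is self-dual, all the $\rho_\alpha$ take values in $\SL(2,\bbR)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:realization} to the fusion algebra, with $z=z_\C$, $\tau=\tau_\C$, and $b=0$. Call the manifold $X$, and put $\rho_\alpha=\sigma_\alpha\rho$. These representations are irreducible and adjoint-acyclic, and their characters are distinct. The first formula is Proposition \ref{prop:class}. The second is Equation \eqref{eq:handle}, whose right side is positive.

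Each simple object $\alpha$ is integral over $\bbZ$, so it lies in $R$. Choose $\ell_\alpha$ with $\rho(\ell_\alpha)=u^+(\alpha-2)u^-(1)$. Equation \eqref{eq:trace} gives the third formula. It follows that $W_0(\beta)=d_\beta$ and $W_\beta(\alpha)W_0(\beta)=\tilde S_{\alpha\beta}$.

The CS invariants are rational. The admissibility equations \eqref{eq:admissible} become $\sum d_\alpha^2/D^2=1$ and $|\sum\theta_\alpha d_\alpha^2|/D^2=1/D$, which hold by Equation \eqref{eq:gauss}. Finally, if $\C$ is self-dual then $\tilde S$ is real, and so is each $\sigma_\alpha$.
\end{proof}

\subsection{Examples}

\begin{example}
The category $\mathrm{SU}(3)_1$ has $\bbZ_3$ fusion rules and is not self-dual. Here $A=\bbQ\times\bbQ(e^{2\pi i/3})$ and $\tau_\C=3/2$. The vacuum is a representation into $\SL(2,\bbQ)$. The other two labels are complex conjugates, with CS invariant $\CS(\rho_0)-1/3$. In general $\sigma_{\alpha^*}=\overline{\sigma_\alpha}$, so in Theorem \ref{thm:main} the dual of a label is its complex conjugate.
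\end{example}

\begin{example}
An admissible label set need not come from a category. Take $A=\bbQ\times\bbQ$, $t=(1,-1)$, and $2\tau=(4,4/3)$. Proposition \ref{prop:class} and Theorem \ref{thm:realization} give a homology sphere with two labels. The label set is admissible, since $\frac14+\frac34=1$ and $|\frac14-\frac34|=\frac12$. It has $d_1^2=3$. In a premodular category of rank two, $d_1^2=1+md_1$ for an integer $m$, and $d_1^2=3$ is impossible.
\end{example}

\section{Modular tensor categories from maximal label sets}\label{sec:maximal}

The manifolds of Theorem \ref{thm:realization} have other adjoint-acyclic characters, such as the lifts of the hyperbolic holonomy. We now remove all of them. The tool is gluing along tori. A representation that is non-Abelian on both sides of a torus can be deformed by bending, so it is not adjoint-acyclic (compare \cite{BC}). This lets us destroy acyclic characters while keeping control of the new ones.

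Fix $A$, $z$, and $\tau$. Consider the following elements of $\Gamma$:
\[
a_0=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\quad
b_0=\begin{pmatrix}1&8/9\\1&17/9\end{pmatrix},\quad
J=a_0b_0a_0^{-1}b_0^{-1}=\begin{pmatrix}-5/3&8/3\\-17/12&5/3\end{pmatrix}.
\]
The matrix $J$ has trace zero and does not commute with $b_0$. So $v=J-b_0^{-1}Jb_0$ is a nonzero element of $\mathfrak{sl}(2,\bbQ)$. Let $(M,\rho)$ be given by Theorem \ref{thm:realization} with $b=3$, and with $n$ so divisible that some entry of $v$ is a unit of $R$. Write $\pi=\pi_1(M)$.

\subsection{A link that detects the labels}

The commutator of two elements of $\PSL(2,\bbC)$ is a well-defined element of $\SL(2,\bbC)$, and so has a trace.

\begin{lemma}\label{lem:detect}
There are finitely many pairs $a_j,b_j\in[\pi,\pi]$, with $\rho(a_j)=a_0$ and $\rho(b_j)=b_0$, such that the following holds. Every $\phi\colon\pi\to\PSL(2,\bbC)$ with $\Tr[\phi(a_j),\phi(b_j)]=0$ for all $j$ is conjugate to the projectivization of some $\sigma\rho$.
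\end{lemma}

\begin{proof}
The variety $\Hom(\pi,\PSL(2,\bbC))$ is Noetherian. So it suffices to prove the statement when $\Tr[\phi(a),\phi(b)]=0$ for \emph{all} pairs $(a,b)$ in $[\pi,\pi]$ lying over $(a_0,b_0)$.

Since $\Gamma$ is perfect, such pairs exist in every term of the derived series of $\pi$. Hence the image of $\phi$ is not solvable. Its Zariski closure $G$ is then $\PSL(2,\bbC)$ or the icosahedral group, and is simple in both cases. Let $P=\ker\rho$. If $\phi(P)\ne1$, then $\phi(P)$ and $\phi([P,P])$ are Zariski dense in $G$. We may multiply $a$ and $b$ by arbitrary elements of $[P,P]$. So the trace of the commutator vanishes on all of $G\times G$, which is false at $(1,1)$. Thus $\phi$ factors through $\Gamma$, and Lemma \ref{lem:group}(3) applies.
\end{proof}

Choose disjoint embedded once-punctured tori $F_j\subset M$. Each is a disk near the base point with two bands, which represent $a_j$ and $b_j$. Let $U_j$ be a tubular neighborhood of $\partial F_j$, with boundary $T_j$ and meridian $m_j$. Let $k_j=F_j\cap T_j$, so that $\rho(k_j)=J$. Let $N$ be the complement in $M$ of the interiors of the $U_j$.

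Regard $J$ also as a vector in $V$. Since $\langle J,J\rangle=-2$, we have $V=RJ\oplus J^\perp$, and $k_j$ acts as $-1$ on $J^\perp$. Thus $T_j$ and $U_j$ are acyclic with coefficients in $J^\perp$. Since $H_*(M;V)=0$, the Mayer-Vietoris sequence gives:
\begin{equation}\label{eq:N}
H_0(N;V)=0,\quad H_1(N;V)=\bigoplus_jR\,(m_j\otimes J),\quad H_2(N;V)=\bigoplus_jR\,(T_j\otimes J).
\end{equation}

\begin{lemma}\label{lem:linking}
The surfaces $F_j$ can be chosen so that $k_j\otimes J=m_j\otimes J$ in $H_1(N;V)$ for all $j$.
\end{lemma}

\begin{proof}
Write $k_i\otimes J=\sum_jc_{ij}\,m_j\otimes J$ with $c_{ij}\in R$. Since $M$ is acyclic, disjoint $1$-cycles with coefficients in $V$ have a symmetric linking number. It is the intersection number of one cycle with a $2$-chain bounded by the other. The linking number of $k_i\otimes J$ and $\partial F_j\otimes J$ is $-2c_{ij}$, so $(c_{ij})$ is symmetric.

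The cycle $k_j\otimes J$ runs twice along the band $a_j$, in opposite directions. At the beginning of the band the two strands carry $J$ and $b_0^{-1}Jb_0$, so the total coefficient is $v$. Push a finger of the band $a_i$ along a loop $g$, and pass it through the band $a_j$. This preserves the based homotopy classes of all bands. It changes the linking numbers with indices $(i,j)$ and $(j,i)$ by $\pm\langle v,\rho(g)v\rangle$, or by twice this amount if $i=j$. Either sign can be obtained, and the other entries do not change.

The vector $v$ is unimodular. By Lemma \ref{lem:group}(2), the elements $\langle v,\rho(g)v\rangle$ generate $R=2R$ as an Abelian group. Finitely many moves therefore turn $(c_{ij})$ into the identity matrix.
\end{proof}

Fix such a choice, and let
\[
\mathcal Z=\{\rho'\in\Hom(\pi_1(N),\SL(2,\bbC))\mid\Tr\rho'(k_j)=0\text{ for all }j\}.
\]
This algebraic set is defined over $\bbQ$. Only finitely many conjugation orbits are open in $\mathcal Z$, and each of them contains a point over $\Qbar$. Let $\Omega$ be the set of eigenvalues of all the $\rho'(m_j)$, with $\rho'$ in these orbits. It is a finite set of algebraic numbers.

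\subsection{A piece with prescribed Abelian homology}

\begin{lemma}\label{lem:E}
There is a three manifold $E$ with torus boundary, a basis $m,k$ of $H_1(\partial E)$, and a character $\chi_0\colon H_1(E)\to\mu_8$ with $\chi_0(m)=1$ and $\chi_0(k)=i$, such that:
\begin{enumerate}
\item $H_1(E;\bbQ)\cong\bbQ$ is spanned by $m$, and $k=2e$ in $H_1(E)$ for some $e$ with $8e=0$.
\item $H_*(E;\chi_0^{\pm2})=0$.
\item For a character $\chi\colon H_1(E)\to\bbC^*$, we have $H_1(E;\chi^2)\neq0$ in each of two cases: when $\chi(k)=-1$; and when $\chi(k)=i$, $\chi(m)\in\Omega$, and $\chi^2\ne\chi_0^2$.
\item $E$ is obtained by surgery on a link in the exterior of a knot $K\subset S^3$, with meridian $m$ and zero-framed longitude $k$. The linking matrix of this link together with $K$ has even entries, and its diagonal entries are divisible by $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a two-component unlink with framings $8$ and $-8$ and meridians $x$ and $y$. Let $K$ be a knot with linking number $2$ with each component. Let $E_0$ be the exterior of $K$ in the surgered manifold. Then
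\[
H:=H_1(E_0)=\langle m,x,y\mid 2m+8x,\ 2m-8y\rangle,\qquad k=2x+2y.
\]
So (1) holds for $E_0$, with $e=x+y$. Put $\chi_0(x)=\exp(\pi i/4)$ and $\chi_0(m)=\chi_0(y)=1$, and let $\psi_0=\chi_0^2$.

Filling in $K$ gives a connected sum of two lens spaces. The character $\psi_0$ is nontrivial on the first summand and trivial on the second, so the connected sum is acyclic for $\psi_0^{\pm1}$. The filling solid torus and its boundary are also acyclic, since $\psi_0(k)=-1$. So (2) holds for $E_0$.

Let $\Psi$ be the set of characters $\chi^2\neq\psi_0$ of $H$ with $\chi(k)=i$ and $\chi(m)\in\Omega$. Since $H/\langle m\rangle$ is finite, $\Psi$ is finite and its members take algebraic values. Each $\psi\in\Psi$ has $\psi(e)=i=\psi_0(e)$. The only other Galois conjugate of $\psi_0$ sends $e$ to $-i$. So $\psi$ and $\psi_0$ are not conjugate, and they define different maximal ideals of $\bbQ[H]$. Choose $P_\psi\in\bbZ[H]$ with $\psi(P_\psi)=0$ and $\psi_0(P_\psi)\neq0$. Writing $[g]$ for a group element in $\bbZ[H]$, consider the elements
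\[
Q_0=1+[e],\qquad Q_\psi=1+[k]+(1-[k])P_\psi\quad(\psi\in\Psi).
\]
Each has augmentation $2$, and none vanishes at $\psi_0^{\pm1}$. The element $Q_0$ vanishes at $\chi^2$ whenever $\chi(k)=-1$, and $Q_\psi$ vanishes at $\psi$.

Apply Lemma \ref{lem:clasp} to $E_0$ and to the direct sum of the matrices $\left(\begin{smallmatrix}0&Q\\ \overline Q&0\end{smallmatrix}\right)$, as $Q$ runs over these elements. Call the result $E$. We build the link in the complement of $K$ and the unlink, so its components have linking number zero with these three knots. Its own linking matrix is a sum of blocks $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$. This gives (4). It also shows that $H_1(E)$ is the direct sum of $H$ and copies of $\bbZ_2$, with $m,k\in H$, which gives (1). Extend $\chi_0$ trivially on the new summands. The square of any character of $H_1(E)$ factors through $H$, so (2) and (3) follow from Lemma \ref{lem:clasp}.
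\end{proof}

\subsection{The adjoint-acyclic characters}

Let $X$ be obtained from $N$ by gluing a copy $E_j$ of $E$ to each $T_j$, with $m$ sent to $m_j$ and $k$ sent to $k_j$. We orient the copies compatibly with $N$.

For each $\sigma$, define a representation $\rho_\sigma$ of $\pi_1(X)$ as follows. On $N$ it is $\sigma\rho$. On $E_j$ it acts by $\chi_0$ on the $i$-eigenline of $J$, and by $\chi_0^{-1}$ on the other eigenline. The two definitions agree on $T_j$.

\begin{proposition}\label{prop:only}
Every adjoint-acyclic representation $\rho'\colon\pi_1(X)\to\SL(2,\bbC)$ is conjugate to $\rho_\sigma\otimes\epsilon$ for some $\sigma$ and some $\epsilon\in H^1(X;\bbZ_2)$.
\end{proposition}

\begin{proof}
In this proof, omitted coefficients are $\mathfrak{sl}(2,\bbC)$, twisted by $\rho'$. Let $N'\subset N$ be the complement in $M$ of open regular neighborhoods of the sets $F_j\cup U_j$.

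\emph{Step 1: $H^0(N')=0$.} Suppose that $v_0\ne0$ is invariant under $\pi_1(N')$. This group maps onto $\pi$, so the cocycles $f\,v_0$, with $f\in H^1(M;\bbC)$, form a space of dimension $3$. The coboundaries on $N'$ form a space of dimension at most $2$. So one of these cocycles is nonzero in $H^1(N')$. It vanishes on $\partial N'$, because $a_j,b_j\in[\pi,\pi]$. It therefore extends to a nonzero class in $H^1(X)$, a contradiction.

\emph{Step 2: the pieces $E_j$.} Since $H^0(N)=0$ and $H^1(X)=0$, Mayer-Vietoris gives $H^0(E_j)=H^0(T_j)$. The latter is nonzero, because $\pi_1(T_j)$ is Abelian. So $\rho'(\pi_1(E_j))$ centralizes a nonzero element of $\mathfrak{sl}(2,\bbC)$. There are two cases.
\begin{itemize}
\item[(a)] Up to signs, the image lies in a one-parameter unipotent group.
\item[(b)] The restriction to $E_j$ is $\chi_j\oplus\chi_j^{-1}$, with $\chi_j^2\ne1$.
\end{itemize}
In case (b), $H^0(T_j)$ is one-dimensional, so $\chi_j^2$ is nontrivial on $T_j$. Then $T_j$ is acyclic for $\chi_j^{\pm2}$, and $H_1(E_j;\chi_j^2)$ injects into $H_1(X)$. Hence
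\begin{equation}\label{eq:vanish}
H_1(E_j;\chi_j^2)=0\quad\text{in case (b).}
\end{equation}

\emph{Step 3: a class in $H^1(N)$ that vanishes on every curve $k_j$ is zero.} It is enough to extend its restriction to $T_j$ over $E_j$, for then the class comes from $H^1(X)=0$.

In case (b), $H^1(T_j)=H^1(T_j;\bbC)$, and the extension exists by Lemma \ref{lem:E}(1). In case (a), the adjoint action is unipotent and factors through $H_1(E)/\text{torsion}\cong\bbZ$. In this group $k$ is zero and $m$ generates a subgroup of finite index. A class on $T_j$ that vanishes on $k$ is inflated from $H^1(\langle m\rangle)$. The restriction $H^1(\bbZ)\to H^1(\langle m\rangle)$ is an isomorphism for unipotent coefficients, so the class extends.

\emph{Step 4: $\rho'(k_j)\ne1$.} Otherwise $\rho'(\pi_1(F_j))$ is Abelian, and $H^0(F_j\cap N)\ne0$. Cutting $N$ along $F_j$ gives an exact sequence
\[
H^0(N\setminus F_j)\longrightarrow H^0(F_j\cap N)\longrightarrow H^1(N).
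\]
The first group is zero by Step 1, since $N\setminus F_j$ is connected and contains $N'$. So we obtain a nonzero class in $H^1(N)$ supported near $F_j$. Every $k_i$, including $k_j$, can be pushed off $F_j$. This contradicts Step 3.

\emph{Step 5: the characters $\chi_j$.} In case (a), the torsion element $e$ maps to $\pm1$, and $k=2e$ maps to $1$. So case (b) holds for every $j$. Now $\chi_j(k)$ is a fourth root of unity. It is not $1$ by Step 4, and it is not $-1$ by Equation \eqref{eq:vanish} and Lemma \ref{lem:E}(3). After replacing $\chi_j$ by its inverse if necessary, $\chi_j(k)=i$. In particular $\rho'|_N\in\mathcal Z$.

A Zariski tangent vector to $\mathcal Z$ at this point is a cocycle along which the traces of the $k_j$ are stationary. As $\rho'(k_j)$ has distinct eigenvalues, its class vanishes on each $k_j$. By Step 3 it is a coboundary. So the orbit of $\rho'|_N$ is open in $\mathcal Z$, and $\chi_j(m)\in\Omega$. Equation \eqref{eq:vanish} and Lemma \ref{lem:E}(3) now force $\chi_j^2=\chi_0^2$.

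\emph{Step 6: conclusion.} We have $\rho'(m_j)=\pm1$, so the projectivization of $\rho'|_N$ factors through $\pi$. By Lemma \ref{lem:detect}, after conjugation it equals that of $\sigma\rho$ for some $\sigma$. Since $k_j$ is a commutator in $\pi_1(N)$, we get $\rho'(k_j)=J$, with no sign. Together with $\chi_j(k)=i$ and $\chi_j^2=\chi_0^2$, this shows that $\rho'$ and $\rho_\sigma$ have the same projectivization on each $E_j$. By van Kampen's theorem they have the same projectivization on $X$. So they differ by a homomorphism to $\{\pm1\}$.
\end{proof}

\subsection{Torsion and Chern-Simons invariant of the glued manifold}

\begin{proposition}\label{prop:invariants}
Every $\rho_\sigma\otimes\epsilon$ is adjoint-acyclic. There are constants $\kappa>0$ and $c\in\bbQ/\bbZ$, independent of $\sigma$ and $\epsilon$, such that
\[
\Tor(\rho_\sigma\otimes\epsilon)=\kappa\,|\sigma(\tau)|,\qquad\CS(\rho_\sigma\otimes\epsilon)=\CS(\sigma_*z)+c.
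\]
\end{proposition}

\begin{proof}
The adjoint representation does not depend on $\epsilon$. By Lemma \ref{lem:E}, its homology on $E_j$ has a basis consisting of a point and $m_j$, each with coefficient $J$. On $U_j$ we use a point and the core. On $T_j$ we use a point, $m_j$, $k_j$, and $T_j$. On $N$ we use the basis in Equation \eqref{eq:N}.

Compare the Mayer-Vietoris sequences of $X=N\cup\bigcup E_j$ and $M=N\cup\bigcup U_j$. In degrees $0$ and $2$, the maps out of the homology of the tori take bases to bases. In degree $1$, by Lemma \ref{lem:linking}, they are given up to signs by
\[
\begin{array}{lll}
X\colon& m_j\mapsto(m_j,m_j),& k_j\mapsto(m_j,0),\\
M\colon& m_j\mapsto(m_j,0),& k_j\mapsto(m_j,\text{core}).
\end{array}
\]
Both have determinant $\pm1$. Hence $X$ is acyclic. By multiplicativity, the ratio of the torsions of $X$ and $M$ is the product of the ratios of the torsions of $E_j$ and $U_j$. The matrix $J$ is rational, so the local systems and homology bases on $E_j$ and $U_j$ do not depend on $\sigma$. This proves the formula for the torsion.

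The class of $(X,\rho_\sigma)$ minus that of $(M,\sigma\rho)$ is the sum of the classes of the closed manifolds $E_j\cup(-U_j)$. The representation on these has finite image and does not depend on $\sigma$. This proves the formula for $\CS$ when $\epsilon$ is trivial.

It remains to show that $\epsilon$ does not change $\CS$. For a flat bundle $\xi$ of rank two with trivial determinant and a flat line bundle $\epsilon$, we have $\hat c_2(\xi\otimes\epsilon)=\hat c_2(\xi)+\hat c_1(\epsilon)^2$ \cite{ChS}. Up to sign, the last term is the self-linking number of the class dual to $c_1(\epsilon)$, which has order at most two.

Gluing two knot exteriors, meridian to meridian and longitude to longitude, gives zero-surgery on the connected sum of the knots, up to mirroring one of them. So $X$ is obtained from $M$ by surgery on the knots $\partial F_j\#K$ and on copies of the link in Lemma \ref{lem:E}(4). All components are null-homologous, and the knots $\partial F_j$ have mutual linking numbers zero. The linking matrix $B$ thus has even entries, and its diagonal is divisible by $4$. Since $H_1(M;\bbZ)$ is torsion free, $B$ presents the linking form of $X$. A class of order two is represented by a vector $y$ with $2y=Bx$, and its self-linking number is $\pm x^tBx/4$. This is an integer.
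\end{proof}

\subsection{Modular data from the maximal label set}

\begin{theorem}\label{thm:maximal}
Let $\C$ be any MTC over $\bbC$. There is a closed three manifold $X$, with irreducible representations $\rho_\alpha$ and loops $\ell_\alpha$ for $\alpha\in I$, such that the following holds. The map $(\alpha,\epsilon)\mapsto\rho_\alpha\otimes\epsilon$ is a bijection from $I\times H^1(X;\bbZ_2)$ onto the set of \emph{all} adjoint-acyclic non-Abelian characters of $X$. Their CS invariants are rational, and
\begin{gather*}
e^{-2\pi i(\CS(\rho_\alpha\otimes\epsilon)-\CS(\rho_0))}=\theta_\alpha,\qquad
\frac{\Tor(\rho_0)}{\Tor(\rho_\alpha\otimes\epsilon)}=d_\alpha^2,\\
\Tr\,(\rho_\beta\otimes\epsilon)(\ell_\alpha)=\tilde S_{\alpha\beta}/\tilde S_{0\beta}.
\end{gather*}
\end{theorem}

\begin{proof}
Construct $X$ from the fusion algebra, $z_\C$, and $\tau_\C$, and put $\rho_\alpha=\rho_{\sigma_\alpha}$. The commutator subgroup of $\pi_1(N)$ maps onto $\Gamma$, and every $\epsilon$ is trivial on it. Choose $\ell_\alpha$ in this subgroup with $\rho(\ell_\alpha)=u^+(\alpha-2)u^-(1)$. This gives the last formula, and shows that the character of $\rho_\beta\otimes\epsilon$ determines $\beta$. It then determines $\epsilon$. Indeed, a matrix conjugating $\rho_\beta\otimes\epsilon$ to $\rho_\beta\otimes\epsilon'$ commutes with $\sigma_\beta(\Gamma)$, so it is scalar. The remaining claims follow from Propositions \ref{prop:only} and \ref{prop:invariants}, together with Proposition \ref{prop:class} and Equation \eqref{eq:handle}.
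\end{proof}

Give the label $\rho_\alpha\otimes\epsilon$ the loop $\ell_\alpha$. The twists, quantum dimensions, and un-normalized $S$-matrix of the maximal label set are then those of the premodular category $\C\boxtimes\Rep(\bbZ_2^s)$, where $s=\dim H^1(X;\bbZ_2)$. Every central representation is bosonic in the sense of \cite{CQW}, and condensing these bosons gives $\C$.

\begin{remark}
The constant $\kappa$ cancels in all of these data. It does not cancel in the relation $D^2=2\Tor(\rho_0)$ or in the first equation of \eqref{eq:admissible}, which would require $\kappa=2^s$. Our construction does not control $\kappa$, because $\kappa$ depends on the set $\Omega$.
\end{remark}

\section{Limits of the program and open questions}\label{sec:limits}

\subsection{When every non-Abelian character is a label}

In the examples of \cite{CQW,CGQZ}, the label set consists of all non-Abelian characters. This cannot be required of the homology spheres in Theorem \ref{thm:main}, even if hyperbolicity is dropped.

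\begin{proposition}\label{prop:strict}
Let $X$ be an integral homology sphere whose non-Abelian characters form a candidate label set. Then all these characters are real-valued. Consequently, any MTC whose modular data is obtained from this label set is self-dual.
\end{proposition}

\begin{proof}
Since $\pi_1(X)$ is perfect, its non-Abelian representations are irreducible. Complex conjugation permutes them and conjugates $\CS$. The differences of the CS invariants are rational, so all of them are real. Thus $X$ has the following property:
\begin{center}
$(*)$\quad every irreducible representation is adjoint-acyclic and has real CS invariant.
\end{center}
Property $(*)$ passes to the target of a degree one map. Indeed, pullback preserves irreducibility and $\CS$, and is injective on twisted $H^1$.

Let $\rho$ be irreducible, and suppose that $X$ contains an essential sphere or an incompressible torus. This surface separates. By Mayer-Vietoris, the adjoint representation has a nonzero invariant vector on one side $Y$, so $\rho$ is Abelian on $Y$. The side $Y$ is a homology ball or a homology solid torus. Pinching it to a ball or a solid torus gives a degree one map $X\to X'$ through which $\rho$ factors. This map is not injective on $\pi_1$.

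Repeat this step as long as possible. A closed three manifold dominates only finitely many integral homology spheres \cite{BRW}, and three manifold groups are residually finite, hence Hopfian. So the process stops. By geometrization, the last manifold is hyperbolic, or is Seifert fibered over the sphere with at most three singular fibers. In the first case, a lift of the holonomy has non-real CS invariant, which contradicts $(*)$. In the second case, the image of $\rho$ is generated up to sign by two matrices $x_1,x_2$ such that $x_1$, $x_2$, and $x_1x_2$ have finite order. Every trace is an integer polynomial in their three real traces.

Thus all loop operators have real weights and $\tilde S$ is real. For an MTC this means that every simple object is self-dual.
\end{proof}

\subsection{Open questions}

We do not know whether Theorems \ref{thm:main} and \ref{thm:maximal} can be combined, so that the label set is both maximal and admissible. Nor do we know which modular data occur when every non-Abelian character is a label and the first homology is arbitrary, or when $\SL(2,\bbC)$ is replaced by a group of higher rank under the same requirement.

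Our construction depends on $\C$ only through its modular data, and says nothing about $F$-matrices. By Theorem \ref{thm:realization}, every Galois-symmetric list of rational CS invariants and algebraic torsions occurs on some homology sphere. A condition on a label set that guarantees the existence of a category must therefore go beyond admissibility. It would be interesting to find one in the topology of $X$.

\end{document}
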